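# Beyond Peregrine's tail: vortex filaments that relax to a circle by a prescribed law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yurova modelled the collapse of an oceanic lens by a vortex filament that approaches a circle first exponentially, like an exulton, and then as $t^{-2}$, like the Peregrine soliton. We show that the law of approach can be prescribed. For every law in a wide class of completely monotone functions, we construct an exact solution of the nonlinear Schrödinger equation, and hence a filament, that follows it with a relative error tending to zero. The class contains every power $t^{-\alpha}$, stretched exponentials, arbitrarily slow laws, and exponential stages followed by any power. Closed filaments with $n$ turns follow the same laws for $t\ll n$, with bounds uniform in $n$. For them some restriction on time is unavoidable.

## I. Introduction

In the frame of its plane wave, the focusing nonlinear Schrödinger equation (NLS) reads
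$$i\psi_t+\psi_{xx}+\tfrac12(|\psi|^2-1)\psi=0. \tag{1}$$
The substitution $u=\frac12\psi e^{it/2}$ gives the usual form $iu_t+u_{xx}+2|u|^2u=0$. The background $\psi=1$ is unstable: a small wave with wavenumber $|\xi|<1$ grows or decays at the rate
$$\sigma(\xi)=|\xi|\sqrt{1-\xi^2}.$$
A generic localized disturbance spreads into an oscillating wedge [BM], so the solutions that return to the background are exceptional.

Two kinds of them are classical. The periodic breathers [AK, AH], which belong to the "exultons" of [MS], return exponentially. The Peregrine soliton [P] returns algebraically. In terms of $k=|\psi|$ and $\varkappa=(\arg\psi)_x$, its tail is
$$k-1+i\varkappa=4(t-ix)^{-2}+o(t^{-2}). \tag{2}$$
By Hasimoto's transformation [H], $k$ and $\varkappa$ are the curvature and torsion of a vortex filament. Salman [S] studied the filaments generated by breathers. Yurova [Y] proposed a superposition of the two kinds as a model for the front of an oceanic lens.

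Much more is known about both kinds. The homoclinic manifolds of the periodic problem are described in [EFM, LM]. Darboux transformations have been iterated to infinite order, giving limiting rogue waves [BiM] and breather gases [WZMY]. Outside the integrable setting, Andrade [A] constructs breathers for truncations of the Dysthe equation. He and Cao [HC] construct strong stable manifolds of Stokes water waves, including on the line. The solutions in these last two works converge exponentially. We know of no earlier construction, for (1) or for filaments, in which a subexponential law of return is prescribed.

We give such a construction here. In particular, both the exponent $2$ and the coefficient $4$ in (2) can be replaced by arbitrary positive numbers.

## II. Intrathermocline eddies and their relaxation laws

A lens is a flat rotating body of water inside the thermocline. In the picture of [Y], its vorticity gathers along the front, which becomes circular as the lens collapses. The laboratory work reviewed there shows an exponential stage [KN] and a power-law stage [KS]. These are interpreted as successive phases of one process [Z], with a thickness of order $t^{-1/2}$ in the second phase. The Peregrine soliton offers only the exponent $2$. It is also not periodic in $x$, so its filament is not closed.

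We therefore treat the law as an input. Put $s_*=1/120$ and consider
$$F(t)=\int_0^{s_*}e^{-st}g(s)\,ds,\qquad g\ge0,\qquad G(s)=\int_0^s g,\qquad G(s_*)=1,$$
with $g=0$ beyond $s_*$. For $M\geq1$, we call $F$ **$M$-admissible** if
$$s\,g(s)\le M\,G(s)^{7/8}\quad\text{for almost every } s. \tag{3}$$
This condition prevents $g$ from concentrating too sharply. The cutoff $s_*$ does not restrict subexponential tails, since those are determined by $g$ near $s=0$.

Closed curves need a discrete version. For an integer $n\ge120$ and $1\le j\le n/2$, set
$$s_j=\sigma(j/n),\qquad s_0=0,\qquad g_j=G(s_j)-G(s_{j-1}).$$
Define
$$\mu_n=\sum_j g_j\delta_{s_j},\qquad d\mu_\infty=g\,ds,\qquad F_n(t)=\int e^{-st}d\mu_n(s).$$
Thus $F_\infty=F$. Since $0<s_j-s_{j-1}\le1/n$, each $\mu_n$ is a probability measure on $(0,1/60]$, and
$$e^{-t/n}F(t)\le F_n(t)\le F(t),\qquad F_n(t)\ge e^{-t/60}. \tag{4}$$
Our goal is a filament whose deviation from a circle follows $F_n$.

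## III. The NLS and the collapse with a prescribed law

A filament is a classical solution of $\gamma_t=\gamma_x\times\gamma_{xx}$ for $t\ge0$, with arclength $x$ and positive curvature. Hasimoto's theorem [H] says that its curvature and torsion are $k=|\psi|$ and $\varkappa=(\arg\psi)_x$ for a nowhere vanishing solution of (1). Conversely, every such solution gives a filament. That filament is unique up to a single time-independent rigid motion, because its Frenet frame solves linear equations in both $x$ and $t$.

We measure the deviation from the unit circle by
$$d(t)=\sup_x|k(x,t)-1+i\varkappa(x,t)|.$$
By the Frenet equations, every arc of length $2\pi$ lies within $O(d(t))$ of a unit circle. Let $\xi=\xi(s)$ be the inverse of $\sigma$ on $[0,1/2]$.

**Theorem.** *For every $M\ge1$ there are $\varepsilon_0,C>0$ with the following property. Let $F$ be $M$-admissible, let $120\le n\le\infty$, and let $0<\varepsilon\le\varepsilon_0$. Then there is a filament, infinite if $n=\infty$ and closed of length $2\pi n$ otherwise, such that for all $x$ and all $t\ge0$*
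$$\Big|k-1+i\varkappa-\varepsilon\!\int\!\big(\cos\xi x+i\sqrt{1-\xi^2}\,\sin\xi x\big)e^{-st}d\mu_n(s)\Big|\le C\varepsilon^2F_n(t)^{3/2}. \tag{5}$$
*In particular,*
$$\Big|\frac{d(t)}{\varepsilon F_n(t)}-1\Big|\le C\varepsilon F_n(t)^{1/2}. \tag{6}$$

Estimate (6) follows from (5) because the bracket in the integral has modulus at most one and equals one at $x=0$. We prove (5) in Sec. IV. First we list the laws it provides.

**Corollary.** *Each of the following is realized by an infinite filament.*

(a) *For any $\alpha,c>0$: $\;k-1+i\varkappa=c(t-ix)^{-\alpha}+o(t^{-\alpha})$, uniformly in $x$.*

(b) *For any positive $f$ that is regularly varying with negative index: $d(t)\sim f(t)$.*

(c) *For any positive $f$ tending to zero: $d(t)\to0$ and $d(t)/f(t)\to\infty$.*

(d) *For any $0<\beta<1$: $\;-\log d(t)\asymp t^\beta$ as $t\to\infty$.*

(e) *For any $\bar s\in(0,s_*]$ and $\alpha,T,\delta>0$: $\;|e^{\bar st}d(t)/d(0)-1|\le\delta$ on $[0,T]$, and $t^\alpha d(t)$ has a positive finite limit.*

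*Proof.* (a) Take $g=\alpha s^{\alpha-1}/\bar s^{\alpha}$ on $(0,\bar s]$ and zero elsewhere. Then $sg\le\alpha G$, so $M$ does not depend on $\bar s$. For small $\bar s$ we may choose $\varepsilon=c\bar s^\alpha/\Gamma(\alpha+1)$.

Replacing $\sqrt{1-\xi^2}$ by $1$ in (5) costs $O(t^{-\alpha-2})$. After the substitution $\xi=\zeta/t$, the main term is
$$\frac{ct^{-\alpha}}{\Gamma(\alpha)}\int_0^{t\xi(\bar s)} e^{i\zeta x/t}\,(t\sigma)^{\alpha-1}\sigma' e^{-t\sigma}\,d\zeta,$$
with $\sigma$ and $\sigma'$ evaluated at $\zeta/t$. Since $\frac{\sqrt3}2\zeta\le t\sigma\le\zeta$, the amplitude tends to $\zeta^{\alpha-1}e^{-\zeta}$ in $L^1$. Its Fourier transform therefore converges uniformly, which gives (a).

(b) Let the index be $-\alpha$. Define $\varepsilon$ and $g$ by $\varepsilon g(s)=f(1/s)/(\Gamma(\alpha)s)$ on $(0,\bar s]$. Karamata's theorems [BGT, §§1.5, 1.7] give $sg/G\to\alpha$ as $s\to0$, and $\varepsilon F\sim f$. For small $\bar s$ we can take $M=1+2\alpha$, and $\varepsilon\to0$ as $\bar s\to0$.

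(c) The function $\min(1,f(1/s))^{1/2}$ has a concave nondecreasing majorant that vanishes at $0+$. Normalize this majorant to obtain $G$. Then $sg\le G$, and $F(t)\ge e^{-1}G(1/t)\ge c\sqrt{f(t)}$ for large $t$.

(d) Take $G(s)=\exp(s_*^{-b}-s^{-b})$ with $b=\beta/(1-\beta)$, which satisfies (3). Use $e^{-st}G(s)\le F(t)\le G(s)+e^{-st}$ at $s=t^{\beta-1}$.

(e) Mix the uniform density on $[(1-\vartheta)\bar s,\bar s]$, with weight $1-\vartheta$, and the density $\alpha s^{\alpha-1}/s_*^\alpha$, with weight $\vartheta$. Below $(1-\vartheta)\bar s$ we have $sg=\alpha G$. Above it, $g$ is bounded and $G$ is bounded away from zero. Hence (3) holds for some $M$.

We have $F\sim\vartheta\,\Gamma(\alpha+1)(s_*t)^{-\alpha}$ as $t\to\infty$. Also $F\to e^{-\bar st}$ uniformly on $[0,T]$ as $\vartheta\to0$. Choose first $\vartheta$ and then $\varepsilon$ small. ∎

Part (e) is the scenario sought in [Y], now with any exponent, including $1/2$. By (4) and (6), closed filaments reproduce each of these histories with relative error $O(\varepsilon+t/n)$. Their power-law stage can thus be made as long as we wish.

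It cannot be made infinite, as the next statement shows. Its substance belongs to the Floquet theory of [EFM, LM], and we include a proof only for completeness.

**Proposition.** *If a closed filament of length $L=2\pi n$, $n\ge1$, has $d(t)\to0$, then either $d\equiv0$ or $d(t)\asymp e^{-\sigma(j/n)t}$ for some integer $1\le j<n$.*

*Proof.* The total torsion is conserved and tends to zero, so $\psi$ is periodic. With $u=\psi/2$ and $\sigma_3=\mathrm{diag}(1,-1)$, the Lax pair is $y_x=\mathcal Uy$, $y_t=\mathcal Vy$, where
$$\mathcal U=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix},\qquad \mathcal V=2\lambda\,\mathcal U+i\begin{pmatrix}|u|^2-\frac14&u_x\\ \bar u_x&\frac14-|u|^2\end{pmatrix}.$$
The trace of the monodromy matrix $\mathcal M(x,t,\lambda)$ is conserved. It therefore equals its limit $2\cos L\nu$, where $\nu^2=\lambda^2+\frac14$. Put
$$\mathcal N=\mathcal M-\cos L\nu,\qquad \mathcal Q=\frac{\nu\,\mathcal N}{\sin L\nu}.$$
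Then $\mathcal Q$ is traceless, $\det\mathcal Q=\nu^2$, and $\mathcal Q_x=[\mathcal U,\mathcal Q]$.

For real $\lambda$ we have $\mathcal M\in SU(2)$, so $\mathcal Q$ has no real poles. Its only possible poles are simple ones at $\lambda_{\pm j}=\pm\frac i2\sqrt{1-j^2/n^2}$, $1\le j<n$. The standard estimate $\mathcal M=e^{-i\lambda L\sigma_3}+O(e^{L|\mathrm{Im}\lambda|}/|\lambda|)$ gives $\mathcal Q=-i\lambda\sigma_3+O(1)$ on large circles that avoid the zeros of the sine. Hence $\mathcal Q$ is rational.

Expanding the determinant and the $x$-equation at infinity gives $\mathcal Q=\mathcal U+\mathcal Q_1/\lambda+\cdots$, with
$$|u|^2-\tfrac14=-2i(\mathcal Q_1)_{11},\qquad u_x=-2i(\mathcal Q_1)_{12}.$$
Here $\mathcal Q_1$ is the sum of the residues, which are fixed multiples of the matrices $\mathcal N(\lambda_{\pm j})$. Conversely, these matrices are Lipschitz in $\psi$ and vanish when $\psi$ is a unimodular constant. Their sizes at different $x$ are comparable. Thus, for large $t$,
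$$d(t)\asymp\sum_{\pm j}\|\mathcal N(0,t,\lambda_{\pm j})\|,\qquad |u_x|\le Cd(t).$$

Each $\mathcal N(0,t,\lambda_{\pm j})$ is nilpotent and satisfies $\mathcal N_t=[\mathcal V,\mathcal N]$. Its norm is therefore $|y|^2$ for a solution of $y_t=\mathcal Vy$, and $y\to0$.

Remove the phase $\arg\int\psi\,dx$, whose derivative is $O(d)$ by (1). Then $\mathcal V$ differs by $O(d)$ from a constant matrix with eigenvalues $\pm\sigma(j/n)/2$. By Perron's theorem [C], a nonzero $y$ has Lyapunov exponent $-\sigma(j/n)/2$. So $d$ is integrable, and Levinson's theorem [C] gives $|y|^2\asymp e^{-\sigma(j/n)t}$. If every $y$ vanishes, then $\psi$ is a unimodular constant. ∎

In particular, a filament with a single turn cannot relax to a circle unless it already is one. This agrees with the stability theorem of [AiH].

## IV. Constructing the filaments

The decay rates $\sigma(\xi)$ fill an interval that reaches zero, so there is no spectral gap. Moreover, the desired deviation need not be integrable in time. We deal with this in two stages. We first solve the equation for the long waves, leaving an exponentially small error. We then remove that error by means of a Carleman estimate.

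From now on $F$ stands for $F_n$. Functions live on $\mathbb R$ if $n=\infty$ and on $\mathbb R/2\pi n\mathbb Z$ otherwise. Constants may depend on $M$, but not on $g$, $n$ or $\varepsilon$.

### The long waves

Write $\psi=\sqrt\rho\,e^{i\theta}$, $\eta=\rho-1$ and $q=\theta_x$. Equation (1) becomes
$$\eta_t+2q_x=\partial_xN_1,\qquad \theta_t=\tfrac12(\eta+\eta_{xx})+N_2,$$
where
$$N_1=-2\eta q,\qquad N_2=-q^2-\frac{\eta\eta_{xx}}{2(1+\eta)}-\frac{\eta_x^2}{4(1+\eta)^2}.$$
Let $\Pi$ be the Fourier projection onto $|\xi|\le1/2$. We first solve, for $v=(\eta,q)$,
$$\eta_t+2q_x=\partial_x\Pi N_1,\qquad q_t-\tfrac12(\eta+\eta_{xx})_x=\partial_x\Pi N_2. \tag{7}$$

Write $v=\int e^{i\xi x}\hat v(\xi,t)\,d\xi$. For finite $n$, the integral means $n^{-1}\sum_{\xi\in\mathbb Z/n}$. The product and Plancherel formulas then have the same constants for all $n$.

For real $v$ with $\hat v$ continuous in $t$, and for $p\ge0$, define
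$$[v]_p(\xi)=\sup_{t\ge0}\frac{e^{|\xi|t/10}|\hat v(\xi,t)|}{F(t)^p},\qquad \|v\|_{X_p}=\big\|[v]_p\big\|_{L^1}+\big\||\xi|[v]_p\big\|_{L^2}.$$
These Banach spaces are weighted versions of those used by Duchon and Robert for vortex sheets [DR]. Since $F\le1$, the norm increases with $p$. The bound $[vw]_{p+p'}\le[v]_p*[w]_{p'}$ and Young's inequality give
$$\|vw\|_{X_{p+p'}}\le\|v\|_{X_p}\|w\|_{X_{p'}}.$$
On functions with $v=\Pi v$, the operator $\partial_x$ is bounded. For small such $v$ and $\tilde v$, expansion of $(1+\eta)^{-1}$ in $X_0$ yields
$$\|\partial_x^j(N(v)-N(\tilde v))\|_{X_{7/4}}\le C_j\big(\|v\|_{X_{7/8}}+\|\tilde v\|_{X_{7/8}}\big)\|v-\tilde v\|_{X_{7/8}},\qquad j\ge0. \tag{8}$$

The linear part of (7) has the solution $v^0=(\eta^0,q^0)$ given by
$$\eta^0=2\varepsilon\int\cos(\xi x)e^{-st}d\mu_n,\qquad q^0=\varepsilon\int\sqrt{1-\xi^2}\,\sin(\xi x)e^{-st}d\mu_n.$$
We claim that
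$$\|v^0\|_{X_{7/8}}\le C\varepsilon. \tag{9}$$

Since $|\hat q^0|\le|\hat\eta^0|$, it suffices to treat $\eta^0$. On the band $|\xi|\le1/2$ we have $|\xi|/10\le\sigma/8$. Also $F(t)\ge e^{-st}G(s)$ for every $s$ if $n=\infty$, and for $s=s_j$ otherwise. For these $s$,
$$e^{\xi(s)t/10}F(t)^{-7/8}e^{-st}\le G(s)^{-7/8}.$$

If $n=\infty$, this gives $[\eta^0]_{7/8}\le\varepsilon|\sigma'|\,g(\sigma)G(\sigma)^{-7/8}$. The $L^1$ norm is at most $16\varepsilon$. Since $|\xi\sigma'|\le\sigma$, condition (3) gives $|\xi|[\eta^0]_{7/8}\le M\varepsilon$.

If $n$ is finite, then
$$[\eta^0]_{7/8}(\pm j/n)\le\varepsilon n\,g_jG(s_j)^{-7/8}\le\varepsilon n\int_{s_{j-1}}^{s_j}gG^{-7/8}ds,$$
with the same $L^1$ bound. For $j\ge2$, the last integral is at most $M\log(s_j/s_{j-1})\le M/(j-1)$. For $j=1$ we have $g_1G(s_1)^{-7/8}\le1$. Hence $|\xi|[\eta^0]_{7/8}\le2M\varepsilon$, and (9) follows in both cases.

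**Lemma 1.** *Regard $N=(N_1,N_2)\in X_{7/4}$ as given. Then (7) has a solution $\mathcal GN$, linear in $N$, whose Fourier transform vanishes outside $0<|\xi|\le1/2$, and*
$$\|\mathcal GN\|_{X_{3/2}}\le C\|N\|_{X_{7/4}}.$$

*Proof.* The variables $z_\pm=\hat\eta\mp(2i\xi/\sigma)\hat q$ satisfy
$$\partial_tz_\pm=\pm\sigma z_\pm+\sigma h_\pm,\qquad |h_\pm|\le C|\hat N|.$$
The change of variables is uniformly invertible on the band. Fix $\xi$, and normalize so that $|h_\pm|\le e^{-|\xi|t/10}F^{7/4}$. This bound decreases in $t$, so it also holds for
$$z_+=-\sigma\int_t^\infty e^{\sigma(t-t')}h_+(t')\,dt'.$$

For $z_-$, the starting time must depend on the frequency. The function $r=-F'/F$ is nonincreasing, because $F$ is log-convex. Put $b=\sigma-|\xi|/10\ge7\sigma/8$ and
$$T=\inf\{t\ge0:r(t)\le3b/5\}\in[0,\infty],\qquad z_-=\sigma\int_T^te^{-\sigma(t-t')}h_-(t')\,dt'.$$
Then
$$e^{|\xi|t/10}|z_-|\le\sigma\Big|\int_T^te^{-b(t-t')}F(t')^{7/4}dt'\Big|.$$

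If $T\le t'\le t$, then $F(t')^{7/4}\le F(t')^{3/2}\le F(t)^{3/2}e^{9b(t-t')/10}$. The integral is at most $10F(t)^{3/2}/b$.

If $t\le t'<T$, then $F(t')^{7/4}\le F(t)^{7/4}e^{-21b(t'-t)/20}$. The integral is at most $20F(t)^{3/2}/b$.

Thus $[\mathcal GN]_{3/2}\le C[N]_{7/4}$ pointwise in $\xi$. The function $T(\xi)$ is Borel and even, so $\mathcal GN$ is real. ∎

By (8), (9) and Lemma 1, the map $v\mapsto v^0+\mathcal GN(v)$ is a contraction on a ball of radius $C\varepsilon$ in $\Pi X_{7/8}$, provided $\varepsilon$ is small. Its fixed point solves (7) and satisfies
$$|v-v^0|\le C\varepsilon^2F^{3/2},\qquad |v|\le C\varepsilon F^{7/8}. \tag{10}$$
It is $C^1$ in $t$, and all its $x$-derivatives are bounded.

### The equation for the remainder

Fix this $v$, and put $\rho=1+\eta$ and $K=\sqrt\rho$. Define $\theta$ by
$$\theta_x=q,\qquad \theta_t=\tfrac12(\eta+\eta_{xx})+\Pi N_2.$$
These equations are compatible by (7). For finite $n$, the function $\theta$ is periodic because $q$ has mean zero.

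We look for an exact solution $\psi=e^{i\theta}(K+w)$. Substitution in (1) gives
$$iDw+w_{xx}+\rho\,\mathrm{Re}\,w+Vw+R+Q(w)=0, \tag{11}$$
where
$$D=\partial_t+2q\partial_x+q_x,\qquad V=\tfrac12\eta-\theta_t-q^2=(1-\Pi)N_2-\frac{K_{xx}}K,$$
$$R=K(1-\Pi)N_2-\frac{i}{2K}\partial_x(1-\Pi)N_1,\qquad Q(w)=Kw\,\mathrm{Re}\,w+\tfrac12(K+w)|w|^2.$$

Put $a=1/40$. On $|\xi|>1/2$, the weight in $X_p$ supplies the factor $e^{-2at}$. So (8) and the $L^2$ part of the norm give
$$\|R(t)\|_{H^4}\le C\varepsilon^2e^{-2at}. \tag{12}$$

Although $v$ may decay very slowly, its derivatives are integrable in time. Indeed, the function
$$\omega(t)=\int|\xi|e^{-|\xi|t/10}\big([\eta]_0+[q]_0\big)\,d\xi+\varepsilon e^{-2at}$$
satisfies $\sup\omega+\int_0^\infty\omega\,dt\le C\varepsilon$. By (7) and (8),
$$|\eta_t|+|\partial_x^{j+1}\eta|+|\partial_x^{j+1}q|+|\partial_x^jV|\le C_j\,\omega(t),\qquad j\ge0. \tag{13}$$

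Identify $w$ with the vector $(\mathrm{Re}\,w,\mathrm{Im}\,w)$. Let $J$ be multiplication by $i$, and put
$$\Lambda=-\partial_x^2,\qquad A=\begin{pmatrix}0&\Lambda\\ \rho-\Lambda&0\end{pmatrix},\qquad P=D-A-JV.$$
Then (11) reads $Pw=J(R+Q(w))$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the real $L^2$ product and norm in $x$, and set $\|Y\|_{H^j}=\|(1+\Lambda)^{j/2}Y\|$. The operator $D$ is antisymmetric in space-time. Also $A=J\,\mathrm{diag}(\rho-\Lambda,-\Lambda)$. Hence the formal adjoint of $P$ is $P^*=JPJ$.

### The Carleman estimate

The following argument is of the logarithmic convexity type of Agmon and Nirenberg [AN]. Define $m(t)>0$ and $\ell(t)$ by
$$m^2=\varepsilon^{-1/2}\omega+\frac{a^2}{2(1+t)^2},\qquad \ell=\frac54a+\int_t^\infty m^2\,dt'.$$
For small $\varepsilon$,
$$m\le a,\qquad \tfrac54a\le\ell\le\tfrac74a,\qquad \ell'=-m^2,\qquad \omega\le\sqrt\varepsilon\,m^2.$$

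**Lemma 2.** *For small $\varepsilon$ and every smooth $Y$ with compact support in $\{t>0\}$,*
$$\int m^2\|Y\|_{H^{-4}}^2\,dt\le C\int m^{-2}\|(P+\ell)Y\|_{H^{-4}}^2\,dt.$$

*Proof.* Put
$$Z=(1+\Lambda)^{-3}Y,\qquad W=(A-\ell)Z,\qquad h=DZ-W.$$
Then $\|Z\|_{H^2}=\|Y\|_{H^{-4}}$. The commutator $[(1+\Lambda)^3,D-A]$ is a differential operator in $x$ of order at most six. Its coefficients involve only derivatives of $\eta$ and $q$. By (13), its norm from $H^2$ to $H^{-4}$ is $O(\omega)$. Therefore
$$\|h\|_{H^2}\le\|(P+\ell)Y\|_{H^{-4}}+C\omega\|Z\|_{H^2}. \tag{14}$$

Introduce the symmetric operator $\mathcal H=\Lambda^2+\partial_x\rho\,\partial_x$. We have
$$A^2=\mathrm{diag}\big(\Lambda(\rho-\Lambda),(\rho-\Lambda)\Lambda\big).$$
Each of $A^2+\mathcal H$ and $[D,A]$ has order at most two, with coefficients $O(\omega)$ by (13). Using $(A-\ell)^2=A^2-\ell^2-2\ell(A-\ell)$, we obtain
$$DW=-(\mathcal H+\ell^2)Z-2\ell W+m^2Z+\tilde h,\qquad \|\tilde h\|\le C\big(\|h\|_{H^2}+\omega\|Z\|_{H^2}\big).$$

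Consider the indefinite energy
$$E=\|W\|^2+\|Z_{xx}\|^2-\langle\rho Z_x,Z_x\rangle+\ell^2\|Z\|^2=\|W\|^2+\langle(\mathcal H+\ell^2)Z,Z\rangle.$$
We differentiate it using $\frac{d}{dt}\langle Z_1,Z_2\rangle=\langle DZ_1,Z_2\rangle+\langle Z_1,DZ_2\rangle$. Commuting $D$ with $\partial_x$, $\partial_x^2$ and $\rho$ costs $O(\omega\|Z\|_{H^2}^2)$. The terms $\pm2\langle W,(\mathcal H+\ell^2)Z\rangle$ cancel. What remains is
$$E'\le-4\ell\|W\|^2+2m^2\langle W,Z\rangle-2\ell m^2\|Z\|^2+C\|Z\|_{H^2}\big(\|h\|_{H^2}+\omega\|Z\|_{H^2}\big).$$

Since $m\le\ell$, we have $2m^2\langle W,Z\rangle\le\ell\|W\|^2+\ell m^2\|Z\|^2$. The form of $A$ gives $\|Z\|_{H^2}\le C(\|W\|+\|Z\|)$. Together with (14), these bounds yield
$$E'\le-(c-C\sqrt\varepsilon)\,m^2\|Z\|_{H^2}^2+C\|Z\|_{H^2}\|(P+\ell)Y\|_{H^{-4}}$$
with an absolute constant $c>0$. The energy vanishes for small and for large $t$. Integration and the Cauchy–Schwarz inequality finish the proof. ∎

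**Lemma 3.** *There is a real-linear map $\mathcal S$ such that, for $f\in C([0,\infty);H^4)$, the function $w=\mathcal Sf$ belongs to the same space, solves $Pw=f$, and satisfies*
$$\sup_{t\ge0}e^{at}\|w\|_{H^4}\le C\sup_{t\ge0}e^{2at}\|f\|_{H^4},$$
*whenever the right side is finite.*

*Proof.* Normalize the supremum on the right to one, and put $\varphi=\int_0^t\ell\,dt'$. Since $\ell\le7a/4$ and $m^{-1}\le C(1+t)$, the function $m^{-1}e^\varphi f$ is bounded in $L^2_tH^4$.

We have $(P-\ell)^*=J(P+\ell)J$, so Lemma 2 also holds for $(P-\ell)^*$. Consequently the functional
$$m^{-1}(P-\ell)^*Y\longmapsto\int\langle Y,e^\varphi f\rangle\,dt$$
is well defined and bounded on a subspace of $L^2_tH^{-4}$. Extend it to the closure by continuity, and by zero on the orthogonal complement. The Riesz theorem gives $y$, linear in $f$, with
$$(P-\ell)y=e^\varphi f,\qquad \|my\|_{L^2_tH^4}\le C.$$
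Then $w=e^{-\varphi}y$ solves $Pw=f$ in distributions. Since $me^\varphi\ge ce^{at}$, we have $\int e^{2at}\|w\|_{H^4}^2dt\le C$.

For the pointwise bound, note that $\tilde w=e^{i\theta}w$ solves
$$i\tilde w_t+\tilde w_{xx}=e^{i\theta}\big(if-\rho\,\mathrm{Re}\,w-\tfrac12\eta w\big).$$
Multiplication by $e^{\pm i\theta}$ is bounded on $H^4$, uniformly in $t$, because $\theta_x=q$ has bounded derivatives. Duhamel's formula shows that $w$ is continuous in $H^4$ up to $t=0$. Apply that formula between $t$ and $t'\in[t,t+1]$, and average over $t'$. This gives
$$\|w(t)\|_{H^4}\le C\int_t^{t+1}\big(\|w\|_{H^4}+\|f\|_{H^4}\big)\,dt'\le Ce^{-at}. \qquad ∎$$

### The exact filament

The space $H^4$ is an algebra, with constants uniform in $n$, and $Q$ is at least quadratic. By (12) and Lemma 3, the map
$$w\mapsto\mathcal SJ\big(R+Q(w)\big)$$
is a contraction on a ball $\sup_te^{at}\|w\|_{H^4}\le C\varepsilon^2$, provided $\varepsilon$ is small. Its fixed point gives a classical, nowhere vanishing solution $\psi=e^{i\theta}(K+w)$ of (1). For this solution,
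$$k=K+O(\varepsilon^2e^{-at}),\qquad \varkappa=q+O(\varepsilon^2e^{-at}).$$
By (4), $e^{-at}\le F^{3/2}$. Since $K=1+\eta/2+O(\eta^2)$, estimate (10) now gives (5).

It remains to check that the filament is closed when $n$ is finite. The filaments $\gamma(x+2\pi n,t)$ and $\gamma(x,t)$ have the same curvature and torsion. They therefore differ by a time-independent rigid motion.

Express this motion in the Frenet frame at $(0,t)$. Since $k\to1$ and $\varkappa\to0$ uniformly, the resulting conjugates tend to the identity as $t\to\infty$. The rotation angle is invariant under conjugation, so it is zero and the motion is a translation. The length of a translation is also invariant, so it is zero too. The filament is closed, and the Theorem is proved. ∎

## V. Conclusion

The exponential and inverse-square laws used in [Y] are two among a continuum of ways in which an NLS solution can return to its background. Every admissible law is followed by an exact filament, with the error bound (5). This includes an exponential stage followed by $t^{-1/2}$, every tail $c(t-ix)^{-\alpha}$, and arbitrarily slow relaxation. Closed filaments with $n$ turns follow these laws for $t\ll n$, and their final stage is necessarily exponential.

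The result has limits. The solutions have small amplitude, are constructed for $t\ge0$, and are not given in closed form. The filaments wind many times, and we do not claim that they avoid self-intersection. The link between the thickness of a real lens and the curvature of its front remains the modelling hypothesis of [Y]. By the Proposition, a front with a single turn needs some effect beyond the binormal flow in order to relax.
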